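\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\ex}{ex}
\title{\bf\Large Tur\'an Numbers of Expanded Even Cycles\\ via Entropy and Forbidden Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The expansion $G^{(k)}$ of a graph $G$ is the $2k$-graph obtained by replacing the vertices of $G$ with disjoint $k$-sets. For all $k$ above an absolute constant, we determine the Tur\'an number of every expanded even cycle asymptotically. If $k$ is also a prime power, we show that $\ex(n,C_4^{(k)})=\binom{n-1}{2k-1}+\frac12\binom{n-1}{k}$ for infinitely many $n$. This answers a question of Huang, Ma, and Yang for the balanced generalized $4$-cycle of large uniformity.
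\end{abstract}

\section{Introduction}

An \emph{$r$-graph} $H$ is a collection of $r$-element sets, called edges, and $|H|$ denotes their number. The \emph{Tur\'an number} $\ex(n,F)$ is the largest size of an $r$-graph on $n$ vertices with no copy of $F$. Given a graph $G$, choose pairwise disjoint $k$-sets $V_v$, $v\in V(G)$, called \emph{blocks}, and put
\[
G^{(k)}:=\{V_u\cup V_v: uv\in E(G)\}.
\]
Asymptotic notation refers to $n\to\infty$ with $k$ and $G$ fixed.

Frankl \cite{Fr90} showed that the expanded triangle has Tur\'an density $1/2$, and Keevash and Sudakov \cite{KS05} found its Tur\'an number. If $G$ is bipartite, the density is zero, and the task is to find the leading term. F\"uredi, Jiang, Kostochka, Mubayi, and Verstra\"ete \cite{FJKMV} studied this for blow-ups of trees. Much is also known about the other common kind of expansion, in which each edge receives private vertices \cite{FF87,KMV15,KL21}. An expanded cycle in our sense has no such vertices, since each of its vertices lies in two edges.

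The expanded $4$-cycle also arises in a problem of Erd\H{o}s \cite{Er77}. A \emph{generalized $4$-cycle} consists of four distinct edges $E_1,\dots,E_4$ with $E_1\cup E_3=E_2\cup E_4$ and $E_1\cap E_3=E_2\cap E_4=\emptyset$. Let $f_r(n)$ be the largest size of an $n$-vertex $r$-graph containing none. After bounds of F\"uredi \cite{Fu84}, Mubayi and Verstra\"ete \cite{MV04}, and Pikhurko and Verstra\"ete \cite{PV09}, Huang, Ma, and Yang \cite{HMY} proved F\"uredi's conjecture that
\begin{equation}\label{eq:HMY}
f_r(n)=\tbinom{n-1}{r-1}+\left\lfloor\tfrac{n-1}{r}\right\rfloor
\qquad\text{for $r\ge4$ and large $n$.}
\end{equation}
They asked whether forbidding a single generalized $4$-cycle gives the same answer, asymptotically or even exactly \cite[Section~7]{HMY}.

We answer both parts for the balanced cycle $C_4^{(k)}$ when $k\ge k_0:=10^7$. Our proof does not reach small $k$. In particular, it does not cover the case $r=4$ highlighted in \cite{HMY}.

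\subsection{Even cycles and subdivisions}

The first result applies to even cycles, to $K_{2,t}$, and to the $1$-subdivision of any connected graph.

\begin{theorem}\label{thm:asym}
Let $k\ge k_0$. Let $G$ be a connected bipartite graph with at least one edge, in which all vertices of one class have degree at most $2$. If the smaller class has $s$ vertices, then
\[
\ex\bigl(n,G^{(k)}\bigr)=(s-1+o(1))\binom{n}{2k-1}.
\]
Moreover, in any $G^{(k)}$-free $2k$-graph with this many edges, some $s-1$ vertices meet all but $o(n^{2k-1})$ edges.
\end{theorem}

In particular, $\ex(n,C_{2\ell}^{(k)})=(\ell-1+o(1))\binom n{2k-1}$ for every $\ell\ge2$. The case $\ell=2$ answers the asymptotic question positively.

For the lower bound, take all $2k$-sets with exactly one vertex in a fixed $(s-1)$-set $W$. In a copy of $G^{(k)}$, the blocks meeting $W$ would include exactly one end of every edge of $G$. As $G$ is connected, they would form a whole class, which is impossible.

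\subsection{The $4$-cycle and forbidden intersections}

Take all $2k$-sets containing a vertex $z$, and add a $2k$-graph $H_0$ on the other vertices in which no two edges share exactly $k$ vertices. The result is $C_4^{(k)}$-free, because any copy has two consecutive edges avoiding $z$.

To obtain $H_0$, take a family of $(3k-1)$-sets with pairwise intersections smaller than $k$, and use all their $2k$-subsets. A Steiner system $S(k,3k-1,n-1)$ gives $|H_0|=\frac12\binom{n-1}k$, and such systems exist for infinitely many $n$ by Keevash's theorem \cite{Ke14}. R\"odl's theorem \cite{Ro85} gives $(\frac12-o(1))\binom nk$ edges for all $n$. So the exact value differs from \eqref{eq:HMY}. Our second result supplies the matching upper bound.

\begin{theorem}\label{thm:exact}
Let $k\ge k_0$. Then $\ex(n,C_4^{(k)})=\binom{n-1}{2k-1}+\Theta(n^k)$. If $k$ is a prime power and $n$ is sufficiently large, then
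\[
\ex\bigl(n,C_4^{(k)}\bigr)\le\binom{n-1}{2k-1}+\frac12\binom{n-1}{k},
\]
with equality whenever an $S(k,3k-1,n-1)$ exists.
\end{theorem}

As in Chao and Yu's work on Tur\'an densities \cite{CY24}, we study the entropies of the parts of a typical edge. Measured in units of $\log n$, a typical edge among $n^{2k-1}$ falls short of full entropy by one. If $G^{(k)}$ is forbidden, then resampling one half of the edge must reveal a vertex of the other half. For suitable splits into halves, this uses up almost the whole unit. By comparing neighboring splits, we then find a way to resample that reveals no vertex.

Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:proofs} describes typical edges and proves Theorem~\ref{thm:asym}. Section~\ref{sec:exact} refines this to Theorem~\ref{thm:exact}, and Section~\ref{sec:remarks} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

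For a $2k$-graph $H$, let $\partial H$ be the family of $k$-sets contained in an edge. We write $S+v$ and $S-v$ for $S\cup\{v\}$ and $S\setminus\{v\}$.

A family of $k$-subsets of $[n]$ with bounded matching number has $O(n^{k-1})$ members. An intersecting one has at most $\binom{n-1}{k-1}$ members when $n\ge2k$ \cite{EKR}. Put $\kappa:=2-1/k$. Lov\'asz's form of the Kruskal--Katona theorem \cite[Problem 13.31]{Lo} implies the following.

\begin{lemma}\label{lem:KK}
If $\mathcal B$ consists of $\sigma\binom nk$ of the $k$-subsets of $[n]$, then at most $\sigma^{\kappa}\binom n{2k-1}$ sets of size $2k-1$ have all their $k$-subsets in $\mathcal B$.
\end{lemma}

\begin{lemma}[\cite{FF85,FW81,Fr83}]\label{lem:FW}
Let $H_0$ be a $2k$-graph on $n$ vertices in which no two edges share exactly $k$ vertices. Then $|H_0|=O(n^k)$. If $k$ is a prime power, then $|H_0|\le\frac12|\partial H_0|$.
\end{lemma}

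\begin{proof}
The first statement is due to Frankl and F\"uredi \cite{FF85}. For the second we recall the argument of \cite{FW81,Fr83}. Let $k$ be a power of $p$. By Lucas's theorem, $\binom i{k-1}$ is $1$ modulo $p$ if $i\equiv-1\pmod k$, and $0$ modulo $p$ otherwise. The link of a vertex consists of $(2k-1)$-sets with no intersection of size $k-1$. Its inclusion matrix against the $(k-1)$-sets it covers therefore has Gram matrix equal to the identity modulo $p$. So the link has at most as many members as it covers $(k-1)$-sets. Summing over vertices gives $2k|H_0|\le k|\partial H_0|$.
\end{proof}

We use entropy in a limiting form that has no error terms, Hrushovski's \emph{coarse dimension} \cite{Hr13}; see also \cite[Section~2]{BB21}. For infinitely many $n$, let $V_n$ be a set of size at most $n$ carrying a fixed finite list of relations. Let $V$ be a nonprincipal ultraproduct of these structures. By \L o\'s's theorem, a first-order statement that holds in every $V_n$ holds in $V$.

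For a definable set $X$ with finite counterparts $X_n$, let $\dim X$ be the ultralimit of $\log_n|X_n|$. For finite tuples $a,c$ in $V$, put
\[
h(a\mid c):=\inf\{\dim X: a\in X,\ X\text{ is definable with parameters }c\}.
\]
Thus a vertex $a$ has $0\le h(a\mid c)\le1$, and $h(a\mid c)=0$ if $a$ is an entry of $c$. Write $a\equiv a'$ if $a$ and $a'$ satisfy the same formulas. After a countable expansion of the language, the following standard facts hold \cite{Hr13,BB21}.
\begin{itemize}
\item[(D1)] The value $h(a\mid c)$ depends only on the $\equiv$-class of $(a,c)$ and does not increase when $c$ is enlarged. Also, $h(a,b\mid c)=h(a\mid b,c)+h(b\mid c)$.
\item[(D2)] Every nonempty set $X$ definable without parameters contains a tuple $a$ with $h(a)=\dim X$.
\item[(D3)] If $c\equiv c'$, then for all $a,d$ there is $a'$ with $(a',c')\equiv(a,c)$ and $h(a'\mid c',d)=h(a\mid c)$.
\end{itemize}
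When $c'=c$ in (D3), we call $a'$ a \emph{copy of $a$ over $c$, independent of $d$}. This is the analogue of the copying step of Zhang and Yeung \cite{ZY98}.

Put $I(a;b\mid c):=h(a\mid c)-h(a\mid b,c)$. By (D1), this is symmetric and nonnegative and obeys the usual chain rule. In particular, every entry of a copy as above satisfies $h(a'_i\mid c,d)=h(a_i\mid c)$.

\section{Proofs}\label{sec:proofs}

Let $k$ and $G$ be as in Theorem~\ref{thm:asym}. In the next two subsections, $x=(x_v)_{v\in T}$, with $T=[2k]$, is an ordered edge in an ultraproduct of $G^{(k)}$-free $2k$-graphs. Inside $h$ and $I$, we write $S$ for the tuple $x_S$ and $v$ for $x_v$.

We say that $S$ \emph{determines} $v$ if $h(v\mid S)=0$. A \emph{split} is an ordered partition $(A,B)$ of $T$ into two $k$-sets. Its side $A$ is \emph{movable} if $B$ determines no element of $A$.

The \emph{deficiency} $\delta(S):=|S|-h(S)$ is nondecreasing and supermodular, with
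\[
\delta(S+v)-\delta(S)=1-h(v\mid S)\qquad(v\notin S).
\]
By supermodularity, for every $R\subseteq T$,
\begin{equation}\label{eq:filter}
\{S\subseteq R:\delta(S)=\delta(R)\}\text{ is closed under intersection.}
\end{equation}

\subsection{Auxiliary lemmas}

Put $m:=|V(G)|$.

\begin{lemma}\label{lem:embed}
Let $(A,B)$ be a split. Let $y^1,\dots,y^m$ be pairwise disjoint $k$-tuples, each forming an edge with $x_B$. Then $h(u\mid y^i,y^j)=0$ for some $i<j$ and $u\in B$.
\end{lemma}

\begin{proof}
Suppose not. One class of $G$ has all degrees at most $2$; use distinct $y^i$ as the blocks of the other class. Treat the remaining vertices one at a time. If the neighbors of the current vertex have their blocks among $y^i,y^j$, take as its block a copy of $x_B$ over $(y^i,y^j)$, independent of all blocks chosen so far. Each entry has positive dimension over those blocks, so it is a new vertex. This produces a copy of $G^{(k)}$, a contradiction.
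\end{proof}

\begin{corollary}\label{cor:cheap}
Let $(A,B)$ be a split. Suppose that $y=(y_v)_{v\in A}$ forms an edge with $x_B$ and that $h(y_v\mid x)>0$ for all $v\in A$. Then
\[
2I(y;B\mid A)\ge\min_{u\in B}h(u\mid A).
\]
\end{corollary}

\begin{proof}
Let $y^1,\dots,y^m$ be copies of $y$ over $x$, each independent of the earlier ones. They are pairwise disjoint. For $i,j,u$ as in Lemma~\ref{lem:embed}, we get
$h(u\mid A)\le I(y^i,y^j;B\mid A)\le2I(y;B\mid A)$, where the last step uses $I(y^i;y^j\mid x)=0$.
\end{proof}

Put $\gamma:=1/24$ and $L:=95\cdot480$. Note that $96L<k$.

\begin{lemma}\label{lem:window}
Suppose that $\delta(T)<2$. Every $J_0\subseteq T$ of size $k-2-L$ lies in a set $A_0$ of size $k-2$ such that $\delta(A_0\cup U)\le\delta(A_0)+\gamma$ for all $U\subseteq T$ with $|U|\le5$.
\end{lemma}

\begin{proof}
Start from $J_0$, and keep adding sets of at most $480$ elements as long as some such set increases $\delta$ by more than $1/48$. This stops after at most $95$ steps, at a set $J$ with $|J|\le k-2$.

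Choose pairwise disjoint sets $E_1,\dots,E_{96}\subseteq T\setminus J$ of size $k-2-|J|\le L$. For each $i$, let $U_i$ maximize $\delta(J\cup E_i\cup U_i)$ subject to $|U_i|\le5$. Put $J':=J\cup\bigcup_iU_i$, so that $\delta(J')\le\delta(J)+1/48$. Supermodularity gives
\[
\sum_{i}\bigl(\delta(J'\cup E_i)-\delta(J')\bigr)\le\delta(T)<2.
\]
Hence $\delta(J\cup E_i\cup U_i)\le\delta(J)+2/48$ for some $i$. Take $A_0:=J\cup E_i$.
\end{proof}

\begin{lemma}\label{lem:loose}
Let $|N|\ge6$, and assign to each pair $\{a,b\}\subseteq N$ an element $u(ab)\in N\setminus\{a,b\}$. Call the ordered pair $(a,b)$ \emph{loose} if $u(aw)\ne u(ab)$ for some $w\in N\setminus\{a,b,u(ab)\}$. Then there are $a,b$ such that both $(a,b)$ and $(b,a)$ are loose.
\end{lemma}

\begin{proof}
Suppose not. Call $a$ \emph{rigid} if there is $c(a)$ with $u(aw)=c(a)$ for all $w\notin\{a,c(a)\}$. This element is then unique. By assumption, every pair can be ordered as $(a,b)$ so that $a$ is rigid and $c(a)\ne b$. In particular, at most one element is not rigid.

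If $a$ is rigid, the pair $\{a,c(a)\}$ shows that $c(a)$ is rigid and $c(c(a))\ne a$. So $c$ has a cycle of length at least $3$. Let $a_1,a_2,a_3$ be consecutive on it, so the values $c(a_i)$ are distinct. Choose a rigid $z\notin\{a_1,a_2,a_3,c(a_3)\}$. At least two indices $i$ have $a_i\ne c(z)$, and for each of them $c(a_i)=u(a_iz)=c(z)$. This is a contradiction.
\end{proof}

\subsection{The structure of a typical edge}

\begin{proposition}\label{prop:star}
Suppose that $\delta(T)<2$ and that
\begin{equation}\label{eq:hyp}
h(B\mid A)\ge k-1\quad\text{for every split $(A,B)$ with $A$ movable.}
\end{equation}
Then there is $v\in T$ with $h(v)=0$ and $\delta(T-v)=0$.
\end{proposition}

The inequality in \eqref{eq:hyp} is equivalent to $\delta(A)\ge\delta(T)-1$, and it implies $I(A;B)\le1$. It holds automatically if $\delta(T)\le1$.

\begin{proof}
Assume that there is no such $v$. We construct a tuple that violates Corollary~\ref{cor:cheap}.

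\smallskip\noindent\emph{Step 1: choosing the splits.}
We first find $J_0$ of size $k-2-L$ such that no $v\in T$ is determined by $(T\setminus J_0)-v$. Let $D$ be the set of those $v$ determined by $T-v$. If $D=\emptyset$, any $J_0$ works.

If $|D|\ge2$, let $J_0$ contain two elements of $D$. Suppose that $(T\setminus J_0)-v$ determines $v$. Then $R:=(T\setminus J_0)+v$ has $\delta(R)\ge1$ and misses some $u\in D$. So $\delta(T)=\delta(T-u)+1\ge2$, a contradiction.

If $D=\{v\}$, then every $k$-set $A\subseteq T-v$ is movable, so $\delta(A)\ge\delta(T)-1=\delta(T-v)$. By \eqref{eq:filter}, $\delta(T-v)=0$, and hence $\delta(T)=1$. If no $J_0\ni v$ works, then $\delta((T\setminus J_0)+v)=1$ for all of them. Now \eqref{eq:filter} gives $h(v)=0$, contrary to our assumption.

Extend $J_0$ to $A_0$ by Lemma~\ref{lem:window}, and put $N:=T\setminus A_0$. Then
\begin{align}
h(v\mid N-v)&>0&&\text{for all }v\in T,\label{eq:flex}\\
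h(u\mid A_0\cup U)&\ge1-\gamma&&\text{for all $U\subseteq N$ with $|U|\le4$ and all $u\in N\setminus U$.}\label{eq:full}
\end{align}

\smallskip\noindent\emph{Step 2: each split reveals one vertex and little else.}
Let $\{a,b\}\subseteq N$, $A:=A_0+a+b$, and $B:=T\setminus A$. By \eqref{eq:flex}, successive independent copies $y^1,\dots,y^m$ of $x_A$ over $x_B$ are pairwise disjoint. Take $i,j,u$ from Lemma~\ref{lem:embed}. By (D3) there is $Y$ with $(x_A,Y,x_B)\equiv(y^i,y^j,x_B)$. Thus
\[
(Y,x_B)\equiv(x_A,x_B),\qquad I(Y;A\mid B)=0,\qquad h(u\mid A,Y)=0.
\]
The first two properties show that $I(Y;B\mid A)$ and $I(A;B\mid Y)$ are both at most $I(A;B)\le1$. We also have $I(Y;u\mid A)=I(A;u\mid Y)=h(u\mid A)\ge1-\gamma$. The chain rule gives
\begin{equation}\label{eq:low}
I(Y;B\mid A,u)\le\gamma\qquad\text{and}\qquad I(A;B\mid Y,u)\le\gamma.
\end{equation}
Fix such $Y$ and $u=u(ab)$ for every pair. From now on, let $a,b$ be given by Lemma~\ref{lem:loose}, and let $A,B,Y,u$ belong to this pair.

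\smallskip\noindent\emph{Step 3: moving all of $A$ except $b$.}
Choose $w\in N\setminus\{a,b,u\}$ with $\tilde u:=u(aw)\ne u$. Let $\tilde Y$ be the tuple belonging to $\{a,w\}$. Replacing it by a copy over $x$, we may assume that $I(Y;\tilde Y\mid x)=0$.

Put $S:=A_0+a$ and $\rho:=h(S\mid T\setminus S)$. Each of $Y,\tilde Y$ is independent of $x$ over a subtuple of $x_{T\setminus S}$. Hence $h(S\mid T\setminus S,Y,\tilde Y)=\rho$. Let $\xi$ be a copy of $x_S$ over $(x_{T\setminus S},Y,\tilde Y)$, independent of $x$. Then
\[
h(\xi\mid T\setminus S)=h(\xi\mid x)=h(\xi\mid x,Y,\tilde Y)=\rho.
\]
Since $T\setminus S=B+b$, the two inequalities in \eqref{eq:low} give
\begin{align*}
h(\xi\mid A,u,Y)&\le h(\xi\mid b,u,Y)=h(S\mid b,u,Y)=\rho+I(S;B\mid b,u,Y)\le\rho+\gamma,\\
I(\xi;Y\mid A,u)&\le I(B;Y\mid A,u)+I(\xi;Y\mid x)\le\gamma.
\end{align*}
Add these, and argue in the same way with $\tilde Y$, to obtain
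\[
h(\xi\mid S,b,u)\le\rho+2\gamma\qquad\text{and}\qquad h(\xi\mid S,w,\tilde u)\le\rho+2\gamma.
\]
The first inequality says that $I(\xi;B\mid A,u)\le2\gamma$. The second implies $I(\xi;u\mid A,w,\tilde u)\le2\gamma$. As $u\notin\{a,b,w,\tilde u\}$, \eqref{eq:full} yields $h(u\mid A,w,\tilde u,\xi)\ge1-3\gamma$. Therefore $I(\xi;u\mid A)\le3\gamma$, and $I(\xi;B\mid A)\le5\gamma$.

Let $x'$ be $x$ with $x_S$ replaced by $\xi$. Using \eqref{eq:flex}, we have
\begin{equation}\label{eq:move}
x'\equiv x,\qquad I(x'_A;B\mid A)\le5\gamma,\qquad h(x'_v\mid x)=h(v\mid T\setminus S)>0\quad(v\in S).
\end{equation}

\smallskip\noindent\emph{Step 4: composing two moves.}
The pair $(b,a)$ is also loose. So there is $x''$ that agrees with $x$ outside $A_0+b$ and satisfies \eqref{eq:move} with $A_0+b$ in place of $S$. By (D3), choose $y$ with $(x',y)\equiv(x,x'')$ and $I(y;x\mid x')=0$.

Then $y$ is an edge and $y_B=x_B$. For $v\in A_0+b$ we have $h(y_v\mid x)\ge h(y_v\mid x,x')=h(y_v\mid x')>0$. Also $y_a=x'_a$, so $h(y_a\mid x)>0$. Finally,
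\[
I(y_A;B\mid A)\le I(x'_A;B\mid A)+I(y_A;B\mid A,x'_A)\le5\gamma+I(y_A;B\mid x'_A)\le10\gamma.
\]
Corollary~\ref{cor:cheap} and \eqref{eq:full} now give $20\gamma\ge1-\gamma$, which is false.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:asym}}

We return to finite hypergraphs. Put $\theta:=1/(3s+2)$, and let $Z(H)$ be the set of vertices of $H$ with degree greater than $n^{2k-1-\theta}$.

\begin{lemma}\label{lem:apex}
Let $H$ be a $G^{(k)}$-free $2k$-graph with at most $n$ vertices and $O(n^{2k-1})$ edges, and let $Z:=Z(H)$. There are families $\mathcal B_z$ of $k$-sets, $z\in Z$, with the following properties.
\begin{itemize}
\item[\rm(i)] All but $O(n^{2k-1-\theta})$ edges meeting $Z$ have the form $F+z$, where $z\in Z$, $F\cap Z=\emptyset$, and every $k$-subset of $F$ lies in $\mathcal B_z$.
\item[\rm(ii)] Every family $\mathcal W$ of $k$-sets satisfies $\sum_{z}|\mathcal B_z\cap\mathcal W|\le(s-1)|\mathcal W|+O(n^{k-\theta})$.
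\end{itemize}
\end{lemma}

\begin{proof}
We have $|Z|=O(n^\theta)$. Let $\mathcal B_z$ consist of the $k$-sets $B$ disjoint from $Z$ for which $B+z$ lies in at least $n^{k-1-2\theta}$ edges. The number of edges that meet $Z$ and are not of the form in (i) is $O(|Z|^2n^{2k-2}+|Z|n^{2k-1-2\theta})$. This proves (i).

Fix distinct $z_1,\dots,z_s\in Z$, and put $\mathcal B:=\bigcap_i\mathcal B_{z_i}$. Count the tuples $(B,C_1,\dots,C_s)$ with $B\in\mathcal B$, $|C_i|=k-1$, and $(B\cup C_i)+z_i\in H$ for all $i$. There are at least $|\mathcal B|n^{s(k-1-2\theta)}$ of them. Those in which two of the sets $C_i+z_i$ intersect number $O(n^{k+s(k-1)-1})$. If these sets are pairwise disjoint, the admissible sets $B$ have matching number less than $m$, because $G\subseteq K_{s,m}$. There are then $O(n^{k-1})$ choices for $B$. Hence $|\mathcal B|=O(n^{k-1+2s\theta})$.

So the sets lying in at least $s$ of the families contribute $O(|Z|^{s+1}n^{k-1+2s\theta})=O(n^{k-\theta})$ to the sum in (ii).
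\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Let $H$ be $G^{(k)}$-free on $n$ vertices. By deleting edges we may assume that $|H|\le s\binom n{2k-1}$.

We claim that only $o(n^{2k-1})$ edges avoid $Z(H)$. Otherwise, take the ultraproduct of the hypergraphs formed by these edges along a suitable sequence. By (D2), it has an ordered edge with $h(T)=2k-1$. Proposition~\ref{prop:star} gives $v$ with $h(v)=0$. Then $h(T)=h(T\mid v)\le2k-1-\theta$, a contradiction.

Put $\sigma_z:=|\mathcal B_z|/\binom nk$. By Lemmas~\ref{lem:KK} and~\ref{lem:apex},
\[
|H|\le\Bigl(\sum_z\sigma_z^\kappa+o(1)\Bigr)\binom n{2k-1}
\qquad\text{and}\qquad\sum_z\sigma_z\le s-1+o(1).
\]
This proves the upper bound. If it is attained asymptotically, then both sums are $s-1+o(1)$, and so $\sum_z\sigma_z(1-\sigma_z^{\kappa-1})=o(1)$. Hence $s-1$ of the $\sigma_z$ are $1-o(1)$ and the others sum to $o(1)$. The corresponding $s-1$ vertices meet all but $o(n^{2k-1})$ edges.
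\end{proof}

\section{Refinement for the $4$-cycle}\label{sec:exact}

Let $G=C_4$, and let $H$ be an extremal $C_4^{(k)}$-free $2k$-graph on $n$ vertices. By Theorem~\ref{thm:asym}, there is a vertex $z$ such that $H':=H-z$ has $o(n^{2k-1})$ edges. Call a $(2k-1)$-set $F\not\ni z$ \emph{missing} if $F+z\notin H$, and let $M$ be the number of missing sets. Then
\begin{equation}\label{eq:count}
|H|=\tbinom{n-1}{2k-1}-M+|H'|,\qquad\text{so}\qquad M\le|H'|=o(n^{2k-1}).
\end{equation}
Put $q:=\binom n{k-1}$. Call a $k$-set \emph{weak} if it lies in at least $q/3$ missing sets. The family $\mathcal W$ of weak sets satisfies
\begin{equation}\label{eq:W}
|\mathcal W|=O(M/n^{k-1}).
\end{equation}
We have the following rule:
\begin{equation}\label{eq:rule}
\text{if $E,E'\in H'$ and $|E\cap E'|=k$, then $E\setminus E'$ or $E'\setminus E$ is weak.}
\end{equation}
Indeed, otherwise some $k$-set containing $z$ and disjoint from $E\cup E'$ forms an edge with each of the two differences, which completes a $C_4^{(k)}$.

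Let $H_1$ consist of the edges of $H'$ that contain a weak set, and put $H_0:=H'\setminus H_1$. By \eqref{eq:rule}, Lemma~\ref{lem:FW} applies to $H_0$.

Call a pair of vertices \emph{popular} if it lies in more than $\sqrt n$ weak sets. An edge $E\in H_1$ is \emph{regular} if it has a partition $E=K\cup P$ with $|K|=k+1$ and $|P|=k-1$ such that:
\begin{itemize}
\item[(R1)] no weak subset of $E$ meets $P$;
\item[(R2)] $K$ contains no popular pair;
\item[(R3)] if $P\subseteq E'\in H'$ and $2\le|E'\cap K|\le k$, then every vertex of $P$ lies in a weak subset of $E'$.
\end{itemize}

\begin{lemma}\label{lem:regular}
All but $o(M)$ edges of $H_1$ are regular.
\end{lemma}

\begin{proof}
If $M=0$, then $H_1=\emptyset$. Suppose that, along some sequence, $M>0$ and at least $\varepsilon M$ edges of $H_1$ are not regular. We may assume that $\log_nM$ tends to a limit $\mu$.

Let $Z:=Z(H')$. Let $H_2$ consist of the edges $F+z'$ of $H'$ such that $z'\in Z$, $F\cap Z=\emptyset$, and all $k$-subsets of $F$ are weak. Lemmas~\ref{lem:KK} and~\ref{lem:apex} and \eqref{eq:W} give
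\[
|H_2|=O\bigl((M/n^{2k-1})^\kappa+n^{-\theta}\bigr)\,n^{2k-1}.
\]
If $\mu=2k-1$, this is $o(M)$ by \eqref{eq:count}. So we can choose $\lceil\varepsilon M/2\rceil$ edges of $H_1$ that are not regular, all outside $H_2$ if $\mu=2k-1$.

Pass to an ultraproduct with a relation for each of the families above. By (D2), the chosen family contains an ordered edge $x$ with $h(T)=\mu$. Regularity is a first-order property, so it suffices to show that $x$ is regular.

By \eqref{eq:W}, $\dim\mathcal W\le\mu-(k-1)$. For every split $(A,B)$ we have
\begin{equation}\label{eq:chain}
A\text{ is movable}\ \Longrightarrow\ x_A\text{ is weak}\ \Longrightarrow\ h(B\mid A)\ge k-1.
\end{equation}
For the first implication, take a copy of $x_A$ over $x_B$ independent of $x$. It is disjoint from $x_A$, and it is weak exactly when $x_A$ is, so \eqref{eq:rule} applies.

\smallskip\noindent\emph{Step 1: $\delta(T)\ge2$.}
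Otherwise, Proposition~\ref{prop:star} gives $v$ with $h(v)=0$ and $\delta(T-v)=0$. Then $\mu=h(T\mid v)=2k-1$, so $x_v\in Z$. The other entries of $x$ have dimension $1>\theta$, so they lie outside $Z$. Every $k$-subset of $T-v$ is movable, and hence indexes a weak set. Thus $x\in H_2$, a contradiction.

\smallskip\noindent\emph{Step 2: no split has two movable sides.}
If $A$ and $B$ are both movable, then $\delta(A),\delta(B)\ge\delta(T)-1$ by \eqref{eq:chain}. So
\[
I(A;B)=\delta(T)-\delta(A)-\delta(B)\le2-\delta(T)\le0.
\]
A copy $y$ of $x_A$ over $x_B$ independent of $x$ then has $I(y;B\mid A)=0$. This contradicts Corollary~\ref{cor:cheap}.

\smallskip\noindent\emph{Step 3: the partition.}
Call $f\in T$ \emph{free} if $h(f\mid T-f)=1$. If $x_A$ is weak and $A$ determines some $v\in B$, then $h(B-v\mid A+v)\ge k-1$, so every element of $B-v$ is free.

Such a split exists. Indeed, start with a split for which $x_A$ is weak. If $B$ is movable, exchange the two sides and use \eqref{eq:chain} and Step~2. We obtain a partition $T=K\cup P$ in which $P$ consists of $k-1$ free elements.

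We claim that any two elements of $K$ determine all of $K$. Otherwise, let $Q\ne K$ be the set of elements of $K$ determined by some pair. Choose $P'\subseteq P$ of size $|Q|-1$. The $k$-set $(K\setminus Q)\cup P'$ is movable, so it indexes a weak set, and its complement is not movable. As above, all but at most one element of the complement are free. In particular, some $f\in Q$ is free. Then $P+f$ is movable and has deficiency $0$, so \eqref{eq:chain} gives $\delta(T)\le1$. This contradicts Step~1.

Consequently every pair in $K$ has dimension $h(K)$, and
\[
\dim\mathcal W\le\mu-(k-1)=h(K)\le2.
\]

\smallskip\noindent\emph{Step 4: regularity.}
Let $A$ be a $k$-subset of $T$ meeting $P$. If $|A\cap K|\ge2$, then $h(A)\ge h(K)+1$. Otherwise $h(A)\ge k-1$. In both cases $x_A$ is not weak, which gives (R1). There are $O(|\mathcal W|/\sqrt n)$ popular pairs, so they have dimension at most $h(K)-\frac12$. This gives (R2).

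Suppose that (R3) fails for $E'$, with $x_p$ in no weak subset of $E'$, where $p\in P$. Let $E'$ contain exactly $i$ entries of $x_K$. Choose $P'\subseteq P$ with $p\in P'$ and $|P'|=i-1$. Replace $x_{P'}$ by a copy over $x_{T\setminus P'}$ independent of $x$ and $E'$. Its entries are new vertices, so the resulting edge $E''$ meets $E'$ in exactly $k$ vertices. The set $E''\setminus E'$ is not weak, by (R1) for $E''$. The set $E'\setminus E''$ is not weak, since it contains $x_p$. This contradicts \eqref{eq:rule}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Put $U:=\binom{n-1}k-|\partial H_0|$. Fix a partition $E=K\cup P$ for each regular edge. We count the pairs $(E,v)$ with $E$ regular and $v\in K$.

First consider the pairs for which $K-v$ is weak. By (R2), $K-v$ belongs to the family $\mathcal W^*$ of weak sets containing no popular pair. Fix $B\in\mathcal W^*$. The sets $P+v$ arising from pairs with $K-v=B$ are not weak, by (R1). So they form an intersecting family by \eqref{eq:rule}, and there are at most $q$ of them.

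Only $O(n^{3/2})$ members of $\mathcal W^*$ meet $B$ in one vertex, and only $O(\sqrt n)$ meet it in more. Hence the number of $(2k-1)$-sets containing $B$ and another member of $\mathcal W^*$ is $O(n^{3/2}+\sqrt n\,n^{k-2})=o(q)$. It follows that $M\ge(\frac13-o(1))q|\mathcal W^*|$. So there are at most $(3+o(1))M$ pairs of the first kind.

Now suppose that $K-v$ is not weak, and put $A:=P+v$. Suppose that another edge $E'\supseteq A$ either lies in $H_0$, or comes from a pair $(E',v')$ of this second kind with the same set $A$. In both cases $E'\setminus A$ is not weak, and some vertex of $P$ lies in no weak subset of $E'$. Then (R3) forces $E\cap E'=A$, contrary to \eqref{eq:rule}. So the sets $A$ are distinct and lie outside $\partial H_0$. There are therefore at most $U$ pairs of the second kind.

Each regular edge gives $k+1$ pairs. By Lemma~\ref{lem:regular}, for large $n$,
\[
|H_1|\le\frac{(3+o(1))M+U}{k+1}+o(M)\le\frac{M+U}{2}.
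\]
Substituting into \eqref{eq:count} gives
\[
|H|\le\binom{n-1}{2k-1}+\frac12\binom{n-1}k+\Bigl(|H_0|-\frac12|\partial H_0|\Bigr)-\frac M2.
\]
Both upper bounds now follow from Lemma~\ref{lem:FW}. The lower bounds were given in the introduction.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

$\bullet$ The value of $k_0$ comes from Lemma~\ref{lem:window}, and we have not optimized it. Small $k$, especially $k=2$, appears to need a different argument. When $k$ is not a prime power, Theorem~\ref{thm:exact} leaves the coefficient of $n^k$ undetermined.

$\bullet$ It would be interesting to know whether Theorem~\ref{thm:asym} holds for every connected bipartite graph when $k$ is large in terms of the graph. If a block has three or more neighbors, several copies may reveal a vertex gradually, and \eqref{eq:low} no longer follows.

\end{document}
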